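\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Sequential convergence for the mass-critical NLS]{A short proof of $L^{2}$ sequential convergence to the ground state for the mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
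Dodson proved that a non-scattering solution of the focusing mass-critical NLS, with mass at or slightly above that of the ground state, converges to the ground state along a sequence of times, modulo symmetries. We give a short proof based on one estimate for spatial differences of the solution. The long time Strichartz estimates and the scattering theorem below the ground state are not assumed. Above the ground state mass the last step is, as in the original proof, a theorem of Merle and Rapha\"el.
\end{abstract}
\maketitle

\section{Introduction}
Consider the focusing mass-critical nonlinear Schr\"odinger equation on $\R^{d}$, $d \geq 1$,
\begin{equation}\label{nls}
\cL u = -F(u), \qquad \cL = i\partial_{t} + \Delta, \qquad F(u) = |u|^{\frac4d}u, \qquad u(0) = u_{0} \in L^{2}.
\end{equation}
Put $p = 2 + \frac4d$. The flow conserves the mass. It also preserves $H^{1}$ regularity, and then conserves the energy. These quantities are
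\[
M(u) = \int |u|^{2}\,dx, \qquad E(u) = \frac12 \int |\nabla u|^{2}\,dx - \frac1p \int |u|^{p}\,dx.
\]
The phase, Galilean, scaling, and translation symmetries act on initial data through the group $G$ of unitary maps
\begin{equation}\label{group}
gf(x) = e^{i\gamma} e^{ix\cdot\xi} N^{d/2} f(N(x - x_{0})), \qquad \gamma \in \R/2\pi\mathbb{Z}, \quad N > 0, \quad \xi, x_{0} \in \R^{d}.
\end{equation}
By \cite{CW}, each $u_{0} \in L^{2}$ has a unique maximal solution, with lifespan $(T^{-}(u), T^{+}(u))$. On compact time intervals it depends continuously on $u_{0}$ in $C_{t}L^{2}_{x} \cap L^{p}_{t,x}$.

\begin{definition}[Scattering]
The solution $u$ scatters forward if $T^{+}(u) = \infty$ and $e^{-it\Delta}u(t)$ converges in $L^{2}$ as $t \to \infty$. Backward scattering is defined in the same way.
\end{definition}

Let $S^{+}(u_{0})$ and $S^{-}(u_{0})$ be the $L^{p}_{t,x}$ norms of $u$ over $[0, T^{+}(u))$ and $(T^{-}(u), 0]$. Scattering in a given direction is equivalent to finiteness of the corresponding norm, and small data scatter.

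The basic non-scattering solution is $e^{it}Q$, where the ground state $Q$ is the positive radial $H^{1}$ solution of $\Delta Q + Q^{1 + 4/d} = Q$. The sharp Gagliardo--Nirenberg inequality \cite{Wei} and the uniqueness of $Q$ \cite{Kw} show that
\begin{equation}\label{GN}
0 \neq \phi \in H^{1}, \quad E(\phi) \leq 0 \quad \Longrightarrow \quad M(\phi) \geq M(Q), \text{ with equality only if } \phi \in GQ.
\end{equation}
Dodson proved scattering for all $L^{2}$ data in the defocusing problem \cite{D3, D2, D1}, and for \eqref{nls} when $M(u_{0}) < M(Q)$ \cite{Dfoc}. In $H^{1}$, Merle \cite{Me} classified finite time blowup at mass $M(Q)$, and Merle and Rapha\"el \cite{MR03, MR04, MR05, MR06} analyzed blowup when
\begin{equation}\label{above}
\|Q\|_{L^{2}} < \|u_{0}\|_{L^{2}} \leq \|Q\|_{L^{2}} + \alpha, \qquad \alpha > 0 \text{ small}.
\end{equation}
The next two theorems concern $L^{2}$ data. They were proved by Fan \cite{Fan} under a symmetry assumption. Dodson removed that assumption, for $d = 1$ in \cite{Dseq1} and for $d \geq 2$ in \cite{Dseq}. The first is an input to his classification of threshold solutions \cite{Ddet}.

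\begin{theorem}\label{t1}
Suppose $M(u_{0}) = M(Q)$ and $u$ does not scatter forward. Then there are $t_{n} \nearrow T^{+}(u)$ and $g_{n} \in G$ such that $g_{n}u(t_{n}) \to Q$ in $L^{2}$.
\end{theorem}

\begin{theorem}\label{t2}
In every dimension covered by the Merle--Rapha\"el theorem (Theorem \ref{tMR} below) there is $\alpha > 0$ with the following property. If \eqref{above} holds and $u$ does not scatter forward, then there are $t_{n} \nearrow T^{+}(u)$ and $g_{n} \in G$ such that $g_{n}u(t_{n}) \rightharpoonup Q$ weakly in $L^{2}$.
\end{theorem}

\begin{remark}
Merle and Rapha\"el assume a spectral property of $Q$. It is proved for $d = 1$ in \cite{MR05}, and with numerical assistance for $2 \leq d \leq 10$ in \cite{FMR, YRZ}. In \cite{Dseq} their theorem is quoted, and Theorem \ref{t2} is stated, without mention of this hypothesis. The proof there depends on it just as ours does, and we do not remove it. Theorems \ref{t1} and \ref{t3} are unconditional in all dimensions.
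\end{remark}

Nearly all of the work goes into the following statement.

\begin{theorem}\label{t3}
Suppose $M(u_{0}) < 2M(Q)$ and $u$ does not scatter forward. Then there are $t_{n} \nearrow T^{+}(u)$, $g_{n} \in G$, and a nonzero $\phi \in H^{1}$ with $E(\phi) \leq 0$, such that $g_{n}u(t_{n}) \rightharpoonup \phi$ weakly in $L^{2}$.
\end{theorem}

The proof in \cite{Dseq} imports the long time Strichartz estimates of \cite{D3, D2}, with their consequences for regularity and truncation errors. It also imports the scattering theorem and the smoothing algorithm of \cite{Dfoc}, and a reduction from \cite{Fan}. We assume none of these. Besides the facts recalled above, Theorems \ref{t1} and \ref{t3} use only the Strichartz and local smoothing estimates and the profile decomposition.

There are three simplifications. First, we estimate the differences $u(x+h) - u(x)$, corrected by a phase, in $L^{2}(|u|^{4/d}dx\,dt)$. The nonlinearity is then handled by pointwise inequalities. The resulting estimate, Theorem \ref{tLT}, needs no $U^{2}$, $V^{2}$ spaces when $d \leq 2$ and no induction when $d \geq 3$. Second, the Morawetz weight is $(r^{2} + |x-y|^{2})^{1/2}$, and Fatou's lemma replaces the localization of the energy. Third, the radius $r(t)$ is given by a max--min formula.

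The overall plan is that of \cite{Fan, Dseq}, and the minimization in Section \ref{sred} follows Fan, who attributes it to Duyckaerts, Kenig, and Merle. Long time estimates governed by $\int N(t)^{3}dt$, the use of interaction identities to prove them in low dimensions, and the flattening of the peaks of $N(t)$ are Dodson's ideas \cite{D3, D2, D1, Dfoc}. Bounding a mollification error by differences goes back to \cite{CET}, and Liu \cite{Liu} recently used time increments to obtain long time estimates for $d \geq 3$ with an inverse-square potential. Lemma \ref{lbil} is a variant of the physical space bilinear estimates in \cite{PV, Tao, IT, SZ}. Section \ref{slow} is also related to Wang's new proof of global well-posedness \cite{Wang}, which in the plane pairs the truncated solution with forced test waves and uses weighted bounds on the truncation error.

\section{A preliminary reduction}\label{sred}
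We write $L^{q}(I) = L^{q}(I \times \R^{d})$, and drop $I$ from spacetime norms when it is clear. We use the Strichartz estimates, including the endpoint for $d \geq 3$ \cite{KT}. We also use local smoothing \cite{CS}, in the form given by the Christ--Kiselev lemma \cite{CK}: for $\chi \in C_{c}^{\infty}(\R^{d})$ and a bounded interval $I \ni 0$,
\begin{equation}\label{smooth}
\|\chi z\|_{L^{2}_{t}H^{1/2}_{x}(I)} \lesssim_{\chi, I} \|z(0)\|_{L^{2}} + \|\cL z\|_{L^{p'}(I)}.
\end{equation}
The constant does not change when $\chi$ is translated.

Next recall the profile decomposition \cite{BV, Ke, TVZ}. A bounded sequence in $L^{2}$ has a subsequence of the form
\[
f_{n} = \sum_{k \leq l} g_{n}^{k} e^{it_{n}^{k}\Delta}\phi^{k} + \rho_{n}^{l}, \qquad \lim_{l \to \infty}\limsup_{n \to \infty} \|e^{it\Delta}\rho_{n}^{l}\|_{L^{p}(\R)} = 0,
\]
with asymptotically orthogonal parameters, and with $t_{n}^{k} \equiv 0$ or $t_{n}^{k} \to \pm\infty$ for each $k$. One has $(g_{n}^{k}e^{it_{n}^{k}\Delta})^{-1}f_{n} \rightharpoonup \phi^{k}$ and $\sum_{k} M(\phi^{k}) \leq \sup_{n} M(f_{n})$. If $f_{n} \rightharpoonup f \neq 0$, one may take $\phi^{1} = f$, $g_{n}^{1} = 1$, $t_{n}^{1} = 0$. Let $\Phi^{k}$ be the solution of \eqref{nls} with $\|\Phi^{k}(t_{n}^{k}) - e^{it_{n}^{k}\Delta}\phi^{k}\|_{L^{2}} \to 0$, let $N_{n}^{k}$ be the scale of $g_{n}^{k}$, and let $I \ni 0$ be an interval. Suppose each $\Phi^{k}$ is defined on $t_{n}^{k} + (N_{n}^{k})^{2}I$ for large $n$, with bounded $L^{p}$ norm there. Then for large $n$ the solutions with data $f_{n}$ exist on $I$ and are bounded in $L^{p}(I)$.

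Define
\[
M_{0} = \inf\{M(f) : S^{+}(f) + S^{-}(f) = \infty\} \in (0, M(Q)], \qquad \cB = \{f : S^{+}(f) = S^{-}(f) = \infty\}.
\]

\begin{lemma}\label{lprof}
Suppose $\sup_{n} M(f_{n}) < 2M_{0}$, and let $u_{n}$ be the solution with data $f_{n}$. The following hold along a subsequence.
\begin{enumerate}
\item[(a)] If $S^{+}(f_{n}) \to \infty$ and $S^{-}(f_{n}) \to \infty$, then $g_{n}f_{n} \rightharpoonup f \in \cB$ for some $g_{n} \in G$.
\item[(b)] Let $f_{n} \rightharpoonup f \in \cB$, and let $I \ni 0$ be a compact interval on which the solution $\Phi$ with data $f$ exists. Then $u_{n}$ is bounded in $L^{p}(I)$, and $u_{n}(t) \rightharpoonup \Phi(t)$ for every $t \in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most one profile has mass at least $M_{0}$. For all the others, $\Phi^{k}$ is global and lies in $L^{p}(\R)$.

In (a) there must therefore be an exceptional profile, say $\phi^{1}$, and $\Phi^{1}$ cannot have bounded $L^{p}$ norm on either side of $t_{n}^{1}$. If $t_{n}^{1} \to \pm\infty$, then $\Phi^{1}$ scatters in that direction, a contradiction. So $t_{n}^{1} = 0$, $\phi^{1} \in \cB$, and we take $g_{n} = (g_{n}^{1})^{-1}$.

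In (b) the exceptional profile is $f$, so $u_{n}$ is bounded in $L^{p}(I)$. By \eqref{smooth}, the equation, and the Aubin--Lions lemma, a subsequence converges in $L^{2}_{loc}$ and almost everywhere to some $\tilde u \in L^{p}(I)$. Then $F(u_{n}) \rightharpoonup F(\tilde u)$ in $L^{p'}(I)$, and Duhamel's formula passes to the weak limit at each time. Uniqueness gives $\tilde u = \Phi$.
\end{proof}

\begin{definition}
A nonempty set $\cA \subset L^{2}$ of functions with the same positive mass is almost periodic if it is invariant under $G$ and under the flow in both directions, and every sequence $f_{n} \in \cA$ has a subsequence such that $g_{n}f_{n}$ converges in $L^{2}$ to an element of $\cA$, for some $g_{n} \in G$.
\end{definition}

Let $\Omega(u)$ be the set of weak limits of sequences $g_{n}u(t_{n})$ with $g_{n} \in G$ and $t_{n} \nearrow T^{+}(u)$. It is $G$-invariant. It is also weakly closed, because the weak topology is metrizable on bounded sets.

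\begin{lemma}\label{lred}
If $u$ does not scatter forward and $M(u) < 2M_{0}$, then $\Omega(u)$ contains an almost periodic set.
\end{lemma}

\begin{proof}
Lemma \ref{lprof}(a), applied to $u(t_{n})$ with $t_{n} \nearrow T^{+}(u)$, shows that $\Omega(u) \cap \cB$ is nonempty. This set is invariant under the flow. Indeed, let $g_{n}u(t_{n}) \rightharpoonup f \in \cB$, let $N_{n}$ be the scale of $g_{n}$, and let $\Phi$ be the solution with data $f$. By Lemma \ref{lprof}(b), $\Phi(t)$ is a weak limit of $g_{n}'u(t_{n}')$, where $g_{n}' \in G$ and $t_{n}' = t_{n} + N_{n}^{2}t$. The $L^{p}$ norm of $u$ between $t_{n}$ and $t_{n}'$ is bounded, which forces $t_{n}' \to T^{+}(u)$.

Let $M_{1} \geq M_{0}$ be the infimum of the mass on $\Omega(u) \cap \cB$. If $f_{n} \in \Omega(u) \cap \cB$ and $M(f_{n}) \to M_{1}$, then Lemma \ref{lprof}(a) gives $g_{n}f_{n} \rightharpoonup f \in \Omega(u) \cap \cB$ along a subsequence. Since $M(f) \geq M_{1}$, the convergence is strong. Thus the elements of $\Omega(u) \cap \cB$ of mass $M_{1}$ form an almost periodic set.
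\end{proof}

\begin{theorem}\label{tAP}
Every almost periodic set contains a function $\phi \in H^{1}$ with $E(\phi) \leq 0$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{tAP} implies Theorems \ref{t1} and \ref{t3}]
If $u$ does not scatter forward and $M(u) < 2M_{0}$, we obtain a nonzero $\phi \in \Omega(u) \cap H^{1}$ with $E(\phi) \leq 0$. By \eqref{GN},
\[
M(Q) \leq M(\phi) \leq M(u).
\]
By time reversal there are such solutions with mass arbitrarily close to $M_{0}$. Hence $M_{0} = M(Q)$, and Theorem \ref{t3} follows. If $M(u) = M(Q)$, then $\phi \in GQ$ by \eqref{GN}, so $Q \in \Omega(u)$. The convergence is strong because the norms agree.
\end{proof}

\section{Differences of an almost periodic solution}
Fix an almost periodic set $\cA$. From now on, implicit constants may depend on $\cA$ and on the set $\cC$ chosen next.

A sequence in $G$ that leaves every compact set tends weakly to zero. It follows that $\{f \in \cA : |\langle f, e^{-|x|^{2}}\rangle| \geq c\}$ is compact for each $c > 0$. For small $c$ this set meets every $G$-orbit in $\cA$, since $\sup_{g}|\langle gf, e^{-|x|^{2}}\rangle|$ is positive, continuous, and $G$-invariant, hence bounded below on $\cA$. Let $\cC$ consist of the dilates of its elements by factors $N \in [c', 2c']$. If $c'$ is small, the solutions with data in $\cC$ exist on $[0,1]$. They form a compact set $\cU \subset C_{t}L^{2}_{x} \cap L^{p}([0,1])$.

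A \emph{chain} is a solution $u$ with values in $\cA$, together with times $t_{j}$, indexed by $j \geq 0$ or by $j \in \mathbb{Z}$, such that
\[
u(t_{j}) = g_{j}f_{j}, \qquad f_{j} \in \cC, \qquad N_{j} \in 2^{\mathbb{Z}}, \qquad t_{j+1} = t_{j} + N_{j}^{-2}.
\]
Here $N_{j}$, $\xi_{j}$, $x_{j}$ are the parameters of $g_{j} \in G$. Any element of $\cA$ starts a chain indexed by $j \geq 0$. Put $J_{j} = [t_{j}, t_{j+1}]$. To \emph{normalize} $J_{j}$ is to apply the symmetry after which $t_{j} = 0$ and $g_{j} = 1$. Then $u|_{[0,1]} \in \cU$, and $g_{j+1}f_{j+1} = u(1)$ confines $g_{j+1}$ to a fixed compact subset of $G$. In the original variables,
\begin{equation}\label{step}
N_{j+1} \sim N_{j}, \qquad |\xi_{j+1} - \xi_{j}| \lesssim N_{j}, \qquad |x_{j+1} - x_{j} - 2N_{j}^{-2}\xi_{j}| \lesssim N_{j}^{-1}.
\end{equation}
A \emph{block} $I$ is a finite union of consecutive intervals $J_{j}$. Set
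\[
K(I) = \sum_{J_{j} \subset I} N_{j}, \qquad N(I) = \max_{J_{j} \subset I} N_{j}.
\]
Let $\xi(t)$ be piecewise linear with $\xi(t_{j}) = \xi_{j}$, so that $\int_{I}|\xi'|\,dt \lesssim K(I)$. For $h \in \R^{d}$ define
\[
\tau_{h}z(t,x) = e^{-ih\cdot\xi(t)}z(t,x+h), \qquad w_{h} = \tau_{h}u - u,
\]
and
\[
\|z\|_{Y(I)}^{2} = \sup_{y \in \R^{d}} \int_{I}\int |u(t,x+y)|^{\frac4d}|z(t,x)|^{2}\,dx\,dt.
\]
These definitions respect the symmetries. The $Y$ norm is invariant under spatial translations of $z$, and its square is subadditive in $I$. By H\"older's inequality, $\|z\|_{Y} \leq \|u\|_{L^{p}}^{2/d}\|z\|_{L^{p}}$. So the compactness of $\cU$ provides a bounded nondecreasing function $\omega$, with $\omega(s) \to 0$ as $s \to 0$, such that
\begin{equation}\label{omega}
\|w_{h}\|_{L^{\infty}_{t}L^{2}_{x}(J_{j})} + \|w_{h}\|_{Y(J_{j})} \leq \omega(|h|N_{j}).
\end{equation}

\begin{theorem}\label{tLT}
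For every chain, every block $I$, and every $h \in \R^{d}$,
\begin{equation}\label{LT}
\|w_{h}\|_{L^{\infty}_{t}L^{2}_{x}(I)} + \|w_{h}\|_{Y(I)} \lesssim \inf_{t \in I}\|w_{h}(t)\|_{L^{2}} + |h|K(I).
\end{equation}
\end{theorem}

The next two sections prove this. Both start from
\begin{equation}\label{weq}
\cL\tau_{h}u = -F(\tau_{h}u) + (h\cdot\xi')\tau_{h}u, \qquad |\cL w_{h}| \lesssim \big(|u|^{\frac4d} + |\tau_{h}u|^{\frac4d}\big)|w_{h}| + |h||\xi'||\tau_{h}u|.
\end{equation}
The last term has $L^{1}_{t}L^{2}_{x}$ norm $O(|h|K)$, where $K = K(I)$. Put
\[
X = \|w_{h}\|_{L^{\infty}_{t}L^{2}_{x}} + \|w_{h}\|_{Y} + |h|K < \infty, \qquad X_{0} = \inf_{t \in I}\|w_{h}(t)\|_{L^{2}} + |h|K.
\]
Since $\frac{d}{dt}\|w_{h}\|_{L^{2}}^{2} = 2\Im\int \bar w_{h}\cL w_{h}$, the oscillation of $\|w_{h}(t)\|_{L^{2}}^{2}$ on $I$ is $O(\|w_{h}\|_{Y}^{2} + |h|KX)$. Therefore
\begin{equation}\label{mass}
X \lesssim X_{0} + \|w_{h}\|_{Y}.
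\end{equation}

Differences also control frequency truncation. Fix a real even Schwartz function $\varphi$ whose Fourier transform $\int e^{ih\cdot\zeta}\varphi(h)\,dh$ equals $1$ for $|\zeta| \leq \frac12$ and vanishes for $|\zeta| \geq 1$. Set
\[
v_{\lambda} = \int \varphi(h)\,\tau_{h/\lambda}u\,dh, \qquad D(\lambda, I) = \sup_{|h| \leq 1/\lambda}\|w_{h}\|_{Y(I)}, \qquad \nabla_{\xi} = \nabla - i\xi(t).
\]
Then $v_{\lambda}(t)$ has Fourier support in $|\zeta - \xi(t)| \leq \lambda$, and $D$ is nonincreasing in $\lambda$.

\begin{lemma}\label{ltrunc}
Write $v = v_{\lambda}$, $\cN = \cL v + F(v)$, $D = D(\lambda, I)$, and $K = K(I)$. On $I$, both $z = v - u$ and $z = \lambda^{-1}\nabla_{\xi}v$ satisfy
\begin{equation}\label{tr1}
\|z\|_{Y} \lesssim D, \qquad \|z\|_{L^{p}} \lesssim D^{2/p}, \qquad \|z\|_{L^{\infty}_{t}L^{2}_{x}} \lesssim \omega(N(I)/\lambda).
\end{equation}
Moreover, for an arbitrary function $z$,
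\begin{align}
\|\cN z\|_{L^{1}} &\lesssim D\|z\|_{Y} + D^{2/p'}\|z\|_{L^{p}} + \lambda^{-1}K\|z\|_{L^{\infty}_{t}L^{2}_{x}}, \label{tr2}\\
\|\Im(\bar v\cN)\|_{L^{1}} = \|\Im(\bar v\cL v)\|_{L^{1}} &\lesssim D^{2} + \lambda^{-1}K. \label{tr3}
\end{align}
\end{lemma}

\begin{proof}
We have $w_{h+h'} = \tau_{h'}w_{h} + w_{h'}$. Also $\|w_{h}\|_{L^{p}}^{p} \lesssim \|w_{h}\|_{Y}^{2}$, because $|w_{h}| \leq |u| + |\tau_{h}u|$. So $w_{h/\lambda}$ obeys \eqref{tr1} with an extra factor $1 + |h|$. This gives \eqref{tr1}, since
\[
v - u = \int \varphi(h)\,w_{h/\lambda}\,dh, \qquad \lambda^{-1}\nabla_{\xi}v = -\int \nabla\varphi(h)\,w_{h/\lambda}\,dh.
\]
By \eqref{weq}, $\cN$ equals $F(v) - \int\varphi(h)F(\tau_{h/\lambda}u)\,dh$ up to a term of size $O(K/\lambda)$ in $L^{1}_{t}L^{2}_{x}$. To obtain \eqref{tr2}, add and subtract $F(u)$, and use $|F(u+w) - F(u)| \lesssim |u|^{4/d}|w| + |w|^{p-1}$ with $w = v - u$ and with $w = w_{h/\lambda}$.

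For \eqref{tr3}, write $z_{1} = \tau_{h/\lambda}u$ and $z_{2} = \tau_{h'/\lambda}u$. Symmetrizing in $h$ and $h'$,
\[
\Im\Big(\bar v\int\varphi(h')F(z_{2})\,dh'\Big) = \frac12\iint \varphi(h)\varphi(h')\,\Im(\bar z_{1}z_{2})\big(|z_{2}|^{\frac4d} - |z_{1}|^{\frac4d}\big)\,dh\,dh'.
\]
Since $|\Im(\bar z_{1}z_{2})| \leq \min(|z_{1}|, |z_{2}|)\,|z_{1} - z_{2}|$, the factor multiplying $\varphi(h)\varphi(h')$ is bounded by a constant times $(|z_{1}|^{4/d} + |z_{2}|^{4/d})|w_{h/\lambda} - w_{h'/\lambda}|^{2}$. Its $L^{1}$ norm is $O((1 + |h| + |h'|)^{2}D^{2})$.
\end{proof}

\section{Proof of Theorem \ref{tLT} when $d \leq 2$}\label{slow}
Let $P_{\leq\lambda}$ be the usual smooth frequency cutoff, with symbol equal to $1$ on $|\zeta| \leq \lambda$ and supported in $|\zeta| \leq 2\lambda$, and let $P_{>\lambda} = 1 - P_{\leq\lambda}$. The functions in this section lie in $C_{t}L^{2}_{x} \cap L^{p}(I)$, and their images under $\cL$ lie in $L^{1}_{t}L^{2}_{x} + L^{p'}(I)$. Define
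\[
[z]^{2} = \|z\|_{L^{\infty}_{t}L^{2}_{x}}^{2} + \sup_{y}\int_{I}\int |z(t,x+y)||\cL z(t,x)|\,dx\,dt.
\]
Note that $[k * z] \leq \|k\|_{L^{1}}[z]$ for convolution in $x$.

\begin{lemma}\label{lbil}
Suppose that for each $t \in I$ the Fourier support of $v(t)$ lies in a ball of radius $\mu$ contained in $\{|\zeta| \leq \lambda/8\}$, and that $\|v\|_{L^{\infty}_{t}L^{2}_{x}} + \|\Im(\bar v\cL v)\|_{L^{1}} \lesssim 1$. Then
\[
\|v\,P_{>\lambda}z\|_{L^{2}(I)}^{2} \lesssim \mu^{d-1}\lambda^{-1}[z]^{2}.
\]
\end{lemma}

\begin{proof}
Write $P_{>\lambda}z$ as a sum, over $\nu = \lambda, 2\lambda, 4\lambda, \dots$, of $O(1)$ pieces $\tilde z = k * z$. Each piece has $\|k\|_{L^{1}} \lesssim 1$ and Fourier support in $\{|\zeta| \leq 4\nu,\ \zeta\cdot\theta \geq \nu/2\}$ for some unit vector $\theta$. It suffices to show that $\|v\tilde z\|_{L^{2}}^{2} \lesssim \mu^{d-1}\nu^{-1}[z]^{2}$.

Rescale a fixed function to obtain a real Schwartz function $\psi$ on $\R$ with Fourier support in $[-\mu,\mu]$, $\int\psi^{2} = 1$, and $\psi(0)^{2} \sim \mu$. Let $\Psi(s) = \int_{-\infty}^{s}\psi^{2}$. Evaluate both functions at $\theta\cdot(x-y)$, and put $U = \tilde z(t,x)v(t,y)$. The identity $\partial_{t}|U|^{2} = -2\operatorname{div}\Im(\bar U\nabla U) + 2\Im(\bar U\cL U)$ on $\R^{2d}$ gives
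\[
\frac{d}{dt}\iint \Psi|U|^{2} = 2\Im\iint \overline{\psi U}\;\theta\cdot(\nabla_{x} - \nabla_{y})(\psi U) + 2\iint \Psi\,\Im(\bar U\cL U).
\]
On the Fourier support of $\psi U$ we have $\theta\cdot(\zeta_{x} - \zeta_{y}) \geq \frac{\nu}{2} - \frac{\lambda}{8} - 2\mu \geq \frac{\nu}{8}$. So the first term on the right is at least $\frac{\nu}{4}\iint|\psi U|^{2}$. Also $0 \leq \Psi \leq 1$, and
\[
\Im(\bar U\cL U) = \Im(\bar{\tilde z}\cL\tilde z)(x)\,|v(y)|^{2} + |\tilde z(x)|^{2}\,\Im(\bar v\cL v)(y).
\]
Integrating in time gives $\nu\int_{I}\iint|\psi U|^{2} \lesssim [z]^{2}$.

For fixed $x$, the function $y \mapsto \psi(\theta\cdot(x-y))v(y)$ has Fourier support in a ball of radius $2\mu$. Bernstein's inequality at the point $y = x$ gives $\mu|v(x)|^{2} \lesssim \mu^{d}\int\psi^{2}|v(y)|^{2}\,dy$. Multiply by $|\tilde z(x)|^{2}$ and integrate.
\end{proof}

\begin{lemma}\label{lsmall}
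There are $\delta_{0} > 0$ and $C_{1} < \infty$ such that, if $\mu \geq K(I)$ and $D(\mu, I) \leq \delta_{0}$, then for all $h$,
\begin{equation}\label{small}
X \leq C_{1}\big(X_{0} + |h|\mu D(\mu, I)\big).
\end{equation}
\end{lemma}

\begin{proof}
After a Galilean transformation, $|\xi(t)| \lesssim K \leq \mu$ on $I$. Let $\lambda = A\mu$ with $A$ large, let $\delta_{0} \leq 1$, and put $v = v_{\mu}$. By \eqref{tr3}, Lemma \ref{lbil} applies to every translate of $v$. Since $|v| \lesssim \mu^{d/2}$ and $\frac4d \geq 2$,
\[
|u|^{\frac4d} \lesssim \mu^{2-d}|v|^{2} + |u - v|^{\frac4d}.
\]
Use Lemma \ref{lbil} for the first term, and H\"older's inequality with \eqref{tr1} for the second. For every $z$ this gives
\begin{equation}\label{high}
\|P_{>\lambda}z\|_{Y} \lesssim \epsilon\big([z] + \|P_{>\lambda}z\|_{L^{p}}\big), \qquad \epsilon = A^{-1/2} + \delta_{0}^{\frac{4}{dp}}.
\end{equation}

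By \eqref{weq} and the Cauchy--Schwarz inequality, $[w_{h}] \lesssim X$. We claim that $\|P_{>\lambda}w_{h}\|_{L^{p}} \lesssim X$ as well. Given $\|b\|_{L^{p'}(I)} = 1$, solve $\cL z = b$ with $z(\sup I) = 0$. The Strichartz estimates give $[z] + \|z\|_{L^{p}} \lesssim 1$, so $\|P_{>\lambda}z\|_{Y} \lesssim 1$ by \eqref{high}. Integrating by parts and using \eqref{weq},
\[
\Big|\int_{I}\int P_{>\lambda}w_{h}\,\bar b\,\Big| \lesssim \|w_{h}\|_{L^{\infty}_{t}L^{2}_{x}} + \int_{I}\int|\cL w_{h}||P_{>\lambda}z| \lesssim X,
\]
which proves the claim. Hence $\|P_{>\lambda}w_{h}\|_{Y} \lesssim \epsilon X$.

For the low frequencies, $P_{\leq\lambda}u = P_{\leq\lambda}v_{8\lambda}$, so
\[
P_{\leq\lambda}w_{h} = P_{\leq\lambda}\int_{0}^{1} h\cdot\tau_{\sigma h}\nabla_{\xi}v_{8\lambda}\,d\sigma.
\]
By \eqref{tr1}, this has $Y$ norm $O(|h|\lambda D(\mu, I))$. Now \eqref{mass} gives $X \lesssim X_{0} + \epsilon X + A|h|\mu D(\mu, I)$, with a constant independent of $A$ and $\delta_{0}$. Choose $A$ large and $\delta_{0}$ small.
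\end{proof}

It remains to verify the smallness hypothesis. Choose an integer $L \geq 2$ with $C_{1}\sqrt{2/L} \leq \frac12$, and put $\delta = \delta_{0}/\sqrt{2L}$. Then choose $0 < \kappa_{0} \leq 1/L$ with $\omega(L\kappa_{0}) \leq \delta$ and $C_{1}(\omega(\kappa_{0}) + \kappa_{0}) \leq \delta/2$. We show by induction on the number of intervals in $I$ that
\begin{equation}\label{ind}
D(K(I)/\kappa_{0}, I) \leq \delta.
\end{equation}

For a single interval this follows from \eqref{omega}. In general, put $K = K(I)$ and $\mu = K/(L\kappa_{0}) \geq K$. Mark the intervals at which the running sum of the $N_{j}$ first reaches $K/L, 2K/L, \dots, K$. This splits $I$ into at most $L$ marked intervals and at most $L$ shorter blocks $I'$ with $K(I') \leq K/L$. On each piece $D(\mu, \cdot) \leq \delta$, by \eqref{omega} or by the inductive hypothesis. Therefore $D(\mu, I) \leq \sqrt{2L}\,\delta = \delta_{0}$. For $|h| \leq \kappa_{0}/K$, Lemma \ref{lsmall} and \eqref{omega} now give
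\[
\|w_{h}\|_{Y(I)} \leq C_{1}\big(\omega(\kappa_{0}) + \kappa_{0} + L^{-1}\sqrt{2L}\,\delta\big) \leq \delta.
\]
This proves \eqref{ind}. Lemma \ref{lsmall} with $\mu = K(I)/\kappa_{0}$ then gives \eqref{LT}. \qed

\section{Proof of Theorem \ref{tLT} when $d \geq 3$}
Let $q = \frac{2d}{d-2}$. H\"older's inequality gives $\||u|^{4/d}w_{h}\|_{L^{q'}_{x}} \leq \|u\|_{L^{2}_{x}}^{2/d}\||u|^{2/d}w_{h}\|_{L^{2}_{x}}$, and likewise with $\tau_{h}u$ in place of $u$. So by \eqref{weq} and the endpoint Strichartz estimate,
\begin{equation}\label{endpoint}
\|w_{h}\|_{L^{2}_{t}L^{q}_{x}(I)} \lesssim X.
\end{equation}

Normalize an interval $J_{j} \subset I$, and let $\eta > 0$. By compactness of $\cU$ there is $R = R(\eta)$ such that
\[
|u|^{\frac4d} \leq R\,\mathbf{1}_{|x| \leq R} + V, \qquad \|V\|_{L^{\infty}_{t}L^{d/2}_{x}} \leq \eta.
\]
Let $\chi$ be any translate of a fixed cutoff equal to $1$ on $|x| \leq R$. The plain difference $w = u(\cdot + h) - u$ agrees with $w_{h}$ at $t = 0$, and differs from it by $O(|h|)$ in $L^{\infty}_{t}L^{2}_{x}([0,1])$. Strichartz estimates on $O(1)$ subintervals where $\|u\|_{L^{p}}$ is small give $\|\cL w\|_{L^{p'}} \lesssim \|w(0)\|_{L^{2}} \leq X$. Applying \eqref{smooth} to $w$ and to $u$,
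\[
\|\chi w\|_{L^{2}_{t}H^{1/2}_{x}} \lesssim_{R} X, \qquad \|\chi w\|_{L^{2}_{t}H^{-1/2}_{x}} \leq |h|\sup_{y}\|\chi\nabla u(\cdot + y)\|_{L^{2}_{t}H^{-1/2}_{x}} \lesssim_{R} |h|.
\]
Thus $\|\chi w_{h}\|_{L^{2}([0,1])}^{2} \lesssim_{R} |h|X + |h|^{2}$. In the original variables $|h|$ becomes $|h|N_{j}$, which is at most $X$. We obtain
\[
\|w_{h}\|_{Y(J_{j})}^{2} \leq \eta\|w_{h}\|_{L^{2}_{t}L^{q}_{x}(J_{j})}^{2} + C(\eta)|h|N_{j}X.
\]
Summing in $j$ and using \eqref{endpoint} gives $\|w_{h}\|_{Y(I)}^{2} \lesssim \eta X^{2} + C(\eta)X_{0}X$. For small $\eta$, \eqref{mass} then implies $X \lesssim X_{0}$. \qed

\section{Proof of Theorem \ref{tAP}}
Suppose that no $\phi \in \cA \cap H^{1}$ has $E(\phi) \leq 0$, and fix a chain indexed by $j \geq 0$. We first rule out the rapid cascade.

\begin{lemma}\label{lcasc}
The ratio $K(I)/N(I)$ is unbounded as $I$ ranges over all blocks.
\end{lemma}

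\begin{proof}
Suppose $K(I) \leq C_{0}N(I)$ for all $I$. If the $N_{j}$ are bounded, then $\sum_{j \geq 0}N_{j} < \infty$. If not, choose $j_{n} \to \infty$ with $N_{j_{n}} = \max_{j \leq j_{n}}N_{j}$, normalize $J_{j_{n}}$, and relabel $j_{n}$ as $0$. By \eqref{step}, the triple $(t_{j}, g_{j}, f_{j})$ stays in a compact set for each fixed $j$. A diagonal argument and continuity of the flow give a limiting chain indexed by $\mathbb{Z}$, with $\sum_{j \leq 0}N_{j} \leq C_{0}$.

In either case there is a chain along which $N_{j}$ is summable in one direction. Let $K_{j}$ be the tail of that sum starting from $j$. By \eqref{step}, after a Galilean transformation $|\xi_{j}| \lesssim K_{j}$. Apply \eqref{LT} between $t_{j}$ and $t_{k}$, and send $k$ to infinity in the summable direction. Since $\|w_{h}(t_{k})\|_{L^{2}} \leq \omega(|h|N_{k}) \to 0$, we get $\|w_{h}(t_{j})\|_{L^{2}} \lesssim |h|K_{j}$ for all $h$. Hence $u(t_{j}) \in H^{1}$ and $\|\nabla u(t_{j})\|_{L^{2}} \lesssim K_{j} \to 0$. Conservation of energy gives $E(u) \leq 0$, a contradiction.
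\end{proof}

Next we set up the interaction Morawetz estimate. Let $v = v_{\lambda}$ and $\cN = \cL v + F(v)$. For a positive Lipschitz function $r(t)$, put
\[
a(t,x) = (r(t)^{2} + |x|^{2})^{1/2}, \qquad U = v(t,x)v(t,y), \qquad Z = \nabla_{x} - \nabla_{y}.
\]
Below, $a$ and its derivatives are evaluated at $x - y$. Define
\[
\cM(t) = \iint \nabla a\cdot\Im(\bar U ZU)\,dx\,dy = 2\iint \nabla a\cdot\Im(\bar v\nabla_{\xi}v)(x)\,|v(y)|^{2}\,dx\,dy.
\]
The second expression does not depend on the vector $\xi$ in $\nabla_{\xi}$, because $\nabla a$ is odd. Since $v$ has bounded Fourier support, we may apply the virial identity on $\R^{2d}$ to $U$. It reads
\begin{equation}\label{virial}
\begin{aligned}
\cM' = {}& 2\iint \nabla^{2}a(Z\bar U, ZU) - 2\iint \Delta^{2}a\,|U|^{2} - \frac{4}{d+2}\iint \Delta a\,|v(x)|^{p}|v(y)|^{2} \\
&+ r'\iint \partial_{r}\nabla a\cdot\Im(\bar U ZU) + \cE,
\end{aligned}
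\end{equation}
where $\partial_{r}$ differentiates in the parameter $r$, and
\begin{equation}\label{err}
\begin{aligned}
\cE = {}& 2\iint \big[2\nabla a\cdot\Re(\bar\cN\nabla_{\xi}v)(x) + \Delta a\,\Re(\bar\cN v)(x)\big]|v(y)|^{2} \\
&+ 4\iint \nabla a\cdot\Im(\bar v\nabla_{\xi}v)(x)\,\Im(\bar v\cN)(y).
\end{aligned}
\end{equation}
The weight satisfies
\[
|\nabla a| \leq 1, \qquad \nabla^{2}a \geq \frac{r^{2}}{a^{3}}, \qquad 0 \leq \Delta a \leq \frac dr, \qquad |\Delta^{2}a| \lesssim \frac{1}{r^{3}}, \qquad |\partial_{r}\nabla a| \leq \frac{r}{a^{2}}.
\]
So when $r' = 0$, for a suitable constant $C_{2}$,
\begin{equation}\label{frozen}
\cM' - \cE \geq \frac{\cH_{r}(v)}{r}, \qquad \cH_{r}(v) = 2\iint \frac{r^{3}}{a^{3}}|ZU|^{2} - \frac8p M(v)\|v\|_{L^{p}_{x}}^{p} - \frac{C_{2}}{r^{2}}.
\end{equation}
In general $|r'|\frac{r}{a^{2}}|U||ZU| \leq \frac{2r^{2}}{a^{3}}|ZU|^{2} + \frac{(r')^{2}}{8a}|U|^{2}$, and therefore
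\begin{equation}\label{moving}
\cM' - \cE \geq -\frac{C}{r}\big(\|v\|_{L^{p}_{x}}^{p} + r^{-2} + (r')^{2}\big).
\end{equation}

\begin{lemma}\label{lcoer}
There is $R \geq 1$ such that $\int_{J_{j}}\cH_{r}(v_{\lambda})\,dt \geq 1/R$ for all $j$ and all constants $r \geq R/N_{j}$ and $\lambda \geq RN_{j}$.
\end{lemma}

\begin{proof}
The statement is invariant under normalization. If it fails, there are $u_{n} \in \cU$ and $r_{n}, \lambda_{n} \to \infty$ such that the corresponding truncations $v_{n}$ satisfy $\limsup\int_{0}^{1}\cH_{r_{n}}(v_{n})\,dt \leq 0$. Pass to a subsequence with $u_{n} \to u_{\infty}$ in $\cU$. By \eqref{omega} and \eqref{tr1}, $v_{n} \to u_{\infty}$ in $C_{t}L^{2}_{x} \cap L^{p}$. The weights $r_{n}^{3}/a^{3}$ tend to $1$ locally uniformly. Weak lower semicontinuity at each time, followed by Fatou's lemma, gives
\[
2\int_{0}^{1}\|Z(u_{\infty}\otimes u_{\infty})\|_{L^{2}(\R^{2d})}^{2}\,dt \leq \frac8p M(u_{\infty})\int_{0}^{1}\|u_{\infty}\|_{L^{p}_{x}}^{p}\,dt < \infty.
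\]
By Plancherel's theorem, some $f = u_{\infty}(t) \in \cA$ therefore satisfies
\[
2\iint|\zeta - \zeta'|^{2}|\hat f(\zeta)|^{2}|\hat f(\zeta')|^{2}\,d\zeta\,d\zeta' \leq \frac8p M(f)\|f\|_{L^{p}_{x}}^{p} < \infty,
\]
with the unitary Fourier transform. In particular $f \in H^{1}$. Let $\zeta_{0}$ be the barycenter of $|\hat f|^{2}$, and put $\phi = e^{-ix\cdot\zeta_{0}}f \in \cA$. The left side equals $4M(f)\|\nabla\phi\|_{L^{2}}^{2}$. So $E(\phi) \leq 0$, a contradiction.
\end{proof}

We now choose a radius that seldom moves. Let $L$ be a large integer, and let $I = J_{1} \cup \dots \cup J_{n}$, after relabeling, be a block with $n \geq L$. Define
\[
\tilde N_{j} = \max_{S \ni j}\,\min_{i \in S}N_{i}, \qquad \tilde K = \sum_{j=1}^{n}\tilde N_{j},
\]
where $S$ ranges over the sets of $L$ consecutive indices in $\{1, \dots, n\}$. This is the opening operation of mathematical morphology. By \eqref{step}, $c_{L}N_{j} \leq \tilde N_{j} \leq N_{j}$ for some $c_{L} > 0$. Call $j < n$ a \emph{jump} if $\tilde N_{j+1} \neq \tilde N_{j}$.

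\begin{lemma}\label{ljump}
At a jump, $\tilde N_{j} \sim \tilde N_{j+1} \sim N_{j}$. Moreover $\sum_{\text{jumps}}N_{j} \lesssim \tilde K/L$. The constants do not depend on $L$.
\end{lemma}

\begin{proof}
By symmetry suppose $\tilde N_{j} > \tilde N_{j+1}$. A set $S$ realizing $\tilde N_{j}$ cannot contain $j + 1$, so it ends at $j$. Shifting it by one gives $\tilde N_{j+1} \geq \min(\tilde N_{j}, N_{j+1})$. Hence $N_{j+1} = \tilde N_{j+1} < \tilde N_{j} \leq N_{j}$, and \eqref{step} gives the first claim. Since the values are dyadic, $|\tilde N_{j+1} - \tilde N_{j}| \sim N_{j}$ at a jump.

For each $s > 0$, the set $\{j : \tilde N_{j} > s\}$ consists of runs of length at least $L$, and each run has two ends. Therefore
\[
\sum_{j<n}|\tilde N_{j+1} - \tilde N_{j}| \leq \int_{0}^{\infty}\frac2L\,\#\{j : \tilde N_{j} > s\}\,ds = \frac{2\tilde K}{L}. \qedhere
\]
\end{proof}

Let $r$ be piecewise linear with $r(t_{j}) = R/\tilde N_{j}$, and constant on $J_{n}$. Take $\lambda = K/\kappa$, where $K = K(I)$ and $0 < \kappa \leq 1/R$. If $j$ is not a jump, then \eqref{frozen} and Lemma \ref{lcoer} give $\int_{J_{j}}(\cM' - \cE) \geq \tilde N_{j}/R^{2}$. If $j$ is a jump, then $r \sim R/N_{j}$ and $|r'| \lesssim RN_{j}$ on $J_{j}$, so \eqref{moving} gives $\int_{J_{j}}(\cM' - \cE) \geq -CRN_{j}$. Fix $L$ much larger than $R^{3}$. By Lemma \ref{ljump},
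\begin{equation}\label{lower}
\int_{I}(\cM' - \cE)\,dt \geq \Big(\frac{1}{R^{2}} - \frac{CR}{L}\Big)\tilde K \geq cK,
\end{equation}
where $c > 0$ does not depend on $I$ or $\kappa$.

For the upper bound, put $\omega_{*} = \omega(N(I)/\lambda) \lesssim 1$. Theorem \ref{tLT} and \eqref{omega} give $D = D(\lambda, I) \lesssim \omega_{*} + \kappa$. By Lemma \ref{ltrunc},
\[
\sup_{I}|\cM| \lesssim \|\nabla_{\xi}v\|_{L^{\infty}_{t}L^{2}_{x}} \lesssim \lambda\omega_{*}, \qquad \|\cN\nabla_{\xi}v\|_{L^{1}(I)} \lesssim \lambda(D^{2} + \kappa\omega_{*}), \qquad \|\Im(\bar v\cN)\|_{L^{1}(I)} \lesssim 1.
\]
On each $J_{j}$ we have $\Delta a \lesssim N_{j}$ and $\|v\|_{Y(J_{j})} + \|v\|_{L^{p}(J_{j})} \lesssim 1$. Since $2/p' > 1$, \eqref{tr2} gives $\|\cN v\|_{L^{1}(J_{j})} \lesssim \omega_{*} + \kappa$. Inserting these bounds in \eqref{err},
\begin{equation}\label{upper}
\int_{I}(\cM' - \cE)\,dt \lesssim \lambda(\omega_{*} + \kappa^{2}) + K(\omega_{*} + \kappa) \lesssim K\Big(\kappa + \frac{1}{\kappa}\,\omega\Big(\frac{N(I)}{K(I)}\Big)\Big).
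\end{equation}
Fix $\kappa$ small compared to $c$. Then use Lemma \ref{lcasc} to choose $I$ with $K(I)/N(I)$ large, which also ensures $n \geq L$. Now \eqref{upper} contradicts \eqref{lower}. This proves Theorem \ref{tAP}, and with it Theorems \ref{t1} and \ref{t3}. \qed

\section{Proof of Theorem \ref{t2}}
The one further input is the following consequence of \cite{MR03, MR04, MR05, MR06}. For zero energy see Theorem 3 of \cite{MR06}. Theorem 3.1 of \cite{Fan} and the discussion after it give detailed references.

\begin{theorem}[Merle--Rapha\"el]\label{tMR}
Assume the spectral property of \cite{MR05} in dimension $d$. There is $\alpha > 0$ such that the following holds. Let $\phi \in H^{1}$ satisfy $E(\phi) \leq 0$ and $\|Q\|_{L^{2}} < \|\phi\|_{L^{2}} \leq \|Q\|_{L^{2}} + \alpha$. Then the lifespan of the solution $\Phi$ with data $\phi$ has a finite endpoint $T$, and there are $g(t) \in G$ such that $g(t)\Phi(t) \to Q$ in $L^{2}_{loc}$ as $t \to T$.
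\end{theorem}

Decrease $\alpha$ so that \eqref{above} implies $M(u) < 2M(Q) = 2M_{0}$. By Lemma \ref{lred} and Theorem \ref{tAP}, there are an almost periodic set $\cA \subset \Omega(u)$ and $\phi \in \cA \cap H^{1}$ with $E(\phi) \leq 0$. As before, $M(Q) \leq M(\phi) \leq M(u)$.

If $M(\phi) = M(Q)$, then $Q \in \Omega(u)$ by \eqref{GN}. Otherwise Theorem \ref{tMR} applies to $\phi$. The functions $g(t)\Phi(t)$ lie in $\cA \subset \Omega(u)$, and they converge weakly to $Q$ because they are bounded in $L^{2}$. Since $\Omega(u)$ is weakly closed, again $Q \in \Omega(u)$. This is the assertion of Theorem \ref{t2}. \qed

\end{document}
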